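\documentclass[twocolumn,amsmath,amssymb]{revtex4}

\newtheorem{theorem}{Theorem}
\newtheorem{lemma}{Lemma}
\newcommand{\pf}[1]{\noindent\textit{#1.}\ }
\newcommand{\done}{\hfill$\square$\medskip}

\begin{document}

\title{Optimal emergent rewirings against cascades on arbitrary networks}
\author{Claude}
\date{Autonomous unpublished manuscript}


\begin{abstract}
The loss of one hub can set off a cascade of overload failures, and
simulations have shown that rewiring the $n$ neighbors of the hub reduces
the damage. We determine what it costs to prevent the cascade altogether.
If the neighbors may steer the interrupted traffic, then at tolerance
$\alpha\ge 3/2$ a rewiring with $O(n^{1+1/h})$ links,
$h=\lfloor 2\alpha\rfloor-1$, saves every remaining node, on every network
and after any attack. This order is optimal in the worst case. Below
$\alpha=3/2$ the optimal number of links is asymptotically
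$(3-2\alpha)n^2/2$, and with $O(n)$ links the optimal tolerance is of order
$\log n$. Without steering, rewiring the neighbors gives no such guarantee.
On preferential attachment trees, however, $n$ links and ordinary shortest
paths confine the loss to a bounded number of nodes for every $\alpha>1$,
whereas every ring loses a positive fraction of the network.
\end{abstract}

\maketitle

When a router, an airport or a distribution center goes out of service, its
traffic moves elsewhere, and the nodes that receive it may fail in turn. In
the model of Motter and Lai \cite{ML}, each node can carry $\alpha$ times
its normal load. Scale-free (SF) networks are fragile in this model, because
a few hubs carry much of the traffic. Motter \cite{Motter} limited the
damage by intentional removals (IR) of peripheral nodes. Hayashi and
Miyazaki \cite{HM} instead replaced the $n$ links of the attacked hub by
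emergent pair-connections (EP) or an emergent ring (ER) among its neighbors.
In their simulations of correlated SF networks, rewiring outperformed IR for
$\alpha\gtrsim1.5$. In one ensemble it raised the surviving fraction at
$\alpha=1.5$ from about $0.4$ to $0.6$--$0.8$.

Local repair has since been studied under the name of self-healing.
Numerical work has improved the connectivity and robustness of the repaired
network \cite{GF,PH,HTM}. Algorithmic work gives guarantees for degrees,
distances and expansion \cite{ST,HST,PT}, but not for the load of each node
relative to its capacity. Against overload, detour routing \cite{HU} and
learned capacity allocation \cite{IAY} have been tested numerically. Pratap
and Hans \cite{PrH} give an exact condition for absorbing the load of failed
nodes, in a model with no new links in which load is held at the nodes and
has no destination. To our knowledge, the number of links needed to stop a
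Motter--Lai cascade has not been determined.

We determine this number for every tolerance. At $\alpha=3/2$, in
particular, $O(n^{3/2})$ links among the neighbors prevent every secondary
failure and lengthen no route, whatever the degree distribution and the
correlations. Our defense uses two resources that EP and ER do not: more
than $n$ links, and control over the routes of the interrupted packets. We
prove that a universal guarantee for rewiring the neighbors needs both. With
neither resource, we obtain an asymptotically lossless defense for SF trees.

We begin with the cascade model and the defense strategies. Three families
of test networks follow. We then prove the optimal relation between
tolerance and links, turn to rewiring without route control, and close with
a summary. All results are analytical.

Consider a connected undirected network of $N$ nodes. In each time step,
every node sends one divisible packet to every other node. The packet
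follows shortest paths and splits evenly where they branch. The load $L_k$
is the amount of packets that visit node $k$. Visits at the two ends of a
route are included, so a route of $D$ links generates a total load $D+1$, as
in Refs.~\cite{Motter,HM}. The capacity is
\begin{equation}
 C_k=\alpha L_k(0),\qquad \alpha\ge1,
\end{equation}
where $L_k(0)$ is the load before the attack.

An attack deletes a set $A$ of nodes. In Ref.~\cite{HM} it deletes the node
of highest load. Let $B$ be the set of surviving neighbors of $A$, and let
$n=|B|\ge2$. The defense adds links, after which overloaded nodes are
deleted repeatedly until none is left. If the largest component then has
$N'$ nodes, we put $GC=N'/N$. A defense is \emph{complete} if all packets
between nodes outside $A$ are delivered and no node is overloaded. Then
$GC=1-|A|/N$, the largest possible value.

We distinguish two ways of routing after the attack. Under \emph{free}
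routing, used in Ref.~\cite{HM}, all packets take the shortest paths of the
rewired network. Under \emph{steered} routing, the routes that avoid $A$ are
kept. A route between survivors that meets $A$ is called broken. Its entry
$i\in B$ precedes its first node in $A$, and its exit $j\in B$ follows its
last node in $A$. Only the part from $i$ to $j$ is replaced, by a tunnel
that the defense chooses, as in fast rerouting for communication networks
\cite{RFC}. If a single node is attacked and the tunnels stay in $B$, no
node outside $B$ changes its forwarding rule.

Let $\Phi_{ij}$ be the amount of packets with entry $i$ and exit $j$, and
let $\Phi=\sum_{ij}\Phi_{ij}$. The entry and the exit of a route are
distinct nodes, and both carried the packet before the attack. Hence
\begin{equation}
 \sum_{k\in B}L_k(0)\ge2\Phi. \label{eq:two}
\end{equation}
The neighbors thus have enough spare capacity in total to relay each broken
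packet $2(\alpha-1)$ times. The difficulty is to use all of it with few
links, since both $\Phi_{ij}$ and $L_k(0)$ can be arbitrarily uneven.

We do this in two stages. First, every broken packet receives an itinerary
$(i,x_1,\dots,x_{h-1},j)$ through distinct \emph{virtual} nodes, which have
no capacity limit. Let $F_x$ be the amount that passes $x$. Second, the
virtual nodes are hosted by a set $K$ of $\kappa$ surviving nodes such that
\begin{equation}
 \sum_xF_x\le(\alpha-1)\sum_{k\in K}L_k(0). \label{eq:fit}
\end{equation}
To assign hosts, place half-open intervals $I_x$ of lengths $F_x$ end to
end, starting at $0$. Do the same with intervals $J_k$ of lengths
$(\alpha-1)L_k(0)$, $k\in K$. Spread every packet uniformly over a label
$\xi\in[0,1)$. At $x$, the part with label $\xi$ is relayed by the node $k$
for which
\begin{equation}
 \min I_x+\xi F_x\in J_k. \label{eq:host}
\end{equation}
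The same label is used along the whole itinerary. A real link is added
between any two different nodes that handle some part of a packet
consecutively.

We consider two strategies, the emergent butterfly (EB) and the emergent
core (EC).

\begin{description}
\item[EB:] Take $K=B$ and number its nodes $0,\dots,n-1$. Choose integers
$b\ge2$ and $0\le g\le\ell$ with $b^\ell\ge n$. A packet with entry $i$ and
exit $j$ passes through the stages
\begin{align*}
 (s,t)={}&(0,\ell),(1,\ell),\dots,(g,\ell),\\
 &(g+1,\ell-1),\dots,(\ell,g),\\
 &(\ell,g-1),\dots,(\ell,0).
\end{align*}
The first stage is $i$ itself and the last is $j$. At any other stage the
packet visits the virtual node
$(s,t,\lfloor i/b^s\rfloor,\lfloor j/b^t\rfloor)$. In this way it forgets
the base-$b$ digits of $i$ and acquires those of $j$, in $h=\ell+g$ steps.

\item[EC:] Link all pairs in a set $K$ of well-provisioned nodes, and attach
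the neighbors to $K$. Under steered routing there is one virtual node $x_i$
for each $i\in B$, and the itineraries are $(i,x_i,x_j,j)$.

For free routing on a tree, let the branches of the attacked node have sizes
$s_1\ge\dots\ge s_n$ and roots $u_1,\dots,u_n$. Take the least $\kappa\ge1$
with
\begin{equation}
 \sum_{i>\kappa}s_i\le(\alpha-1)s_1, \label{eq:core}
\end{equation}
put $K=\{u_1,\dots,u_\kappa\}$, and link the other roots to $u_1$. To stay
within $n$ links, leave out the $\max\{0,\kappa(\kappa-3)/2\}$ smallest
branches. (If there are too few branches outside the core, add no links.)
\end{description}

Several ingredients are borrowed. The itineraries of EB are the usual routes
of a butterfly \cite{Leighton}. Virtual nodes simulated by survivors appear
in self-healing \cite{HST}, and hosting by intervals appears in overlay
networks \cite{NW}. Overlaying two partitions of a line is the north-west
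corner rule for transportation problems. For nodes of equal capacity,
related trade-offs are known for forwarding indices \cite{CCRS,GPT} and for
reconfigurable networks \cite{Amir,Wilson}. What rule (\ref{eq:host}) adds
is that arbitrary traffic and unequal capacities cause no loss at all in
tolerance.

The upper bounds will hold on all networks. For lower bounds and for free
routing we use the following three families.

\medskip\noindent
STAR: a hub with $n$ leaves. Each leaf has $L_k(0)=2n$.

\medskip\noindent
TRAP: a network with a large integer parameter $P$.
\begin{enumerate}
\item A node $v$ has three neighbors $u_1,u_2,u_3$. Each $u_i$ lies on its
own four-cycle $u_i\,r_i\,p_i\,q_i$.
\item For all $i\ne j$, a \emph{long path} of four links, with three new
inner nodes, joins $p_i$ to $r_j$.
\item Each $r_i$ has $P^2$ leaves and each $p_i$ has $P$ leaves. Thus
$N=3P^2+3P+31$.
\end{enumerate}

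\noindent
LPA tree: the shifted linear preferential attachment model of
Ref.~\cite{HM}, with one link per new node instead of two.
\begin{enumerate}
\item Start with a link between nodes $1$ and $2$.
\item Nodes $3,\dots,N$ arrive in turn. Each chooses one older node as its
parent, where a node of degree $k$ has weight $k+w$ and $w>-1$ is fixed.
\end{enumerate}

We now state the main result, which Table~\ref{tab} summarizes. Let
$M^*(n,\alpha)$ be the least number $M$ such that every attack with $n$
neighbors, on every network, has a complete steered defense with at most $M$
new links inside $B$.

\begin{theorem}\label{th:main}
The following hold as $n\to\infty$.

(a) For fixed $1\le\alpha<3/2$,
\begin{equation}
 M^*(n,\alpha)=(3-2\alpha)\frac{n^2}{2}+O(n^{3/2}).
\end{equation}

(b) For fixed $\alpha\ge3/2$ and $h=\lfloor2\alpha\rfloor-1$,
\begin{equation}
 M^*(n,\alpha)=\Theta(n^{1+1/h}).
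\end{equation}
For every $n$, EB needs at most $(h+2)nb+2b^h$ links, where
$b=\lceil n^{1/h}\rceil$.

(c) Let $14\le\mu\le n^{o(1)}$. The least $\alpha$ with
$M^*(n,\alpha)\le\mu n$ is $\Theta(\ln n/\ln\mu)$. If $\mu\to\infty$, it is
$(1+o(1))\ln n/(2\ln\mu)$.

The lower bounds hold for every routing and every placement of the new
links.
\end{theorem}

\begin{table}[htb]
\begin{tabular}{c|c|c}\hline
tolerance & optimal links & tunnel length\\ \hline
$1\le\alpha<3/2$ & $\sim(3-2\alpha)n^2/2$ & $\le2$\\
$3/2\le\alpha<2$ & $\Theta(n^{3/2})$ & $\le2$\\
$2\le\alpha<5/2$ & $\Theta(n^{4/3})$ & $\le3$\\
$5/2\le\alpha<3$ & $\Theta(n^{5/4})$ & $\le4$\\
$\Theta(\log n)$ & $\Theta(n)$ & $O(\log n)$\\ \hline
\end{tabular}
\caption{Worst-case cost of a complete defense when the attacked set has $n$
neighbors.}
\label{tab}
\end{table}

The proof rests on two lemmas. Call two consecutive members of an itinerary
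a virtual link. Let $E$ be the number of virtual links, and let $\Delta$ be
the largest number of them at one virtual node.

\begin{lemma}\label{le:host}
If (\ref{eq:fit}) holds, rule (\ref{eq:host}) gives a complete defense with
at most $E+\Delta(\kappa-1)$ links.
\end{lemma}

\pf{Proof}
By (\ref{eq:fit}) the $J_k$ cover all the $I_x$, so every packet is
delivered. Since $\xi$ is uniform, node $k$ relays the amount
$|I_x\cap J_k|$ on behalf of $x$. These amounts sum to at most
$|J_k|=(\alpha-1)L_k(0)$. Every other visit to a node, including a visit as
entry or exit, belongs to an old route. Hence $L_k\le\alpha L_k(0)$ for all
$k$.

There are $\kappa-1$ boundaries between consecutive intervals $J_k$. Let
$c_x$ of them lie in the interior of $I_x$, so that $\sum_xc_x\le\kappa-1$.
Put $c=0$ for entries and exits. As $\xi$ runs through $[0,1)$, the host of
$x$ changes $c_x$ times. The pair of hosts of a virtual link $xy$ therefore
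takes at most $1+c_x+c_y$ values. Summing over virtual links gives the
bound.
\done

The second lemma adapts the Moore bound and the entropy bound of network
design \cite{CCRS,AMS}. We allow unbounded degrees and the sacrifice of
nodes.

\begin{lemma}\label{le:star}
Delete the hub of STAR and apply any defense with at most $M$ new links, any
routing and any intentional removals. Suppose that a component of $N'\ge2$
nodes survives, and put $\beta=\alpha n/(N'-1)$. Then
\begin{gather}
 2M\ge(3-2\beta)N'(N'-1), \label{eq:l1}\\
 2\beta\ln(1+2M/N')\ge\ln(N'-1). \label{eq:l2}
\end{gather}
Moreover, for each integer $h\ge1$ with $\delta=(h+2-2\beta)/h>0$,
\begin{equation}
 M\ge\frac{\delta N'}{8\beta}
 \left(\frac{\delta(N'-1)}{2}\right)^{1/h}. \label{eq:l3}
\end{equation}
\end{lemma}

\pf{Proof}
We may assume that routes are simple paths, since erasing loops raises no
load. All links of the component are new, and each load is at most
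$2\alpha n=2\beta(N'-1)$. There are $N'(N'-1)$ packets, so a packet visits
at most $2\beta$ nodes on average. If a fraction $f$ of the traffic uses at
most $h$ links, then $2f+(h+2)(1-f)\le2\beta$, that is,
$f\ge(h+2-2\beta)/h$. At most $2M$ packets use a single link, so the case
$h=1$ gives (\ref{eq:l1}).

Put $D=8\beta M/(\delta N')$. At most $2M/D$ nodes have degree above $D$,
and together they carry at most $\delta N'(N'-1)/2$ packets. Hence at least
$\delta N'(N'-1)/2$ ordered pairs are joined by a path of at most $h$ links
on which all degrees are at most $d=\lfloor D\rfloor$. From one node, such
paths reach at most $\sum_{t=1}^hd(d-1)^{t-1}\le D^h$ others. Thus
$D^h\ge\delta(N'-1)/2$, which is (\ref{eq:l3}).

Finally, let $d_k$ be the degree of $k$, and fix a source. Its traffic,
divided by $N'-1$, is a probability distribution $\pi$ on paths $\Gamma$,
with $\pi(\Gamma)\le1/(N'-1)$. Consider a walker from the source who chooses
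uniformly at each node $k$ among the $d_k$ links and stopping. Its trajectory
is $\Gamma$ with probability $\rho(\Gamma)=\prod_{k\in\Gamma}(d_k+1)^{-1}$,
so $\sum_\Gamma\rho(\Gamma)\le1$. Gibbs' inequality gives
\[
 \sum_\Gamma\pi(\Gamma)\ln\frac1{\rho(\Gamma)}
 \ge\sum_\Gamma\pi(\Gamma)\ln\frac1{\pi(\Gamma)}\ge\ln(N'-1).
\]
Multiplying by $N'-1$ and summing over the sources, we obtain
\[
 \sum_kL_k\ln(d_k+1)\ge N'(N'-1)\ln(N'-1).
\]
By the load bound and concavity, the left side is at most
$2\beta(N'-1)N'\ln(1+2M/N')$. This proves (\ref{eq:l2}).
\done

\pf{Proof of Theorem~\ref{th:main}}
In EB each broken packet passes $h-1$ virtual nodes, so
$\sum_xF_x=(h-1)\Phi$. By (\ref{eq:two}), condition (\ref{eq:fit}) holds
whenever
\begin{equation}
 \alpha\ge(h+1)/2. \label{eq:alpha}
\end{equation}
A virtual node has at most $b$ predecessors and $b$ successors, so
$\Delta\le2b$.

For $g\le s<\ell$ and $t=\ell+g-s$, a virtual link from stage $(s,t)$ to
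stage $(s+1,t-1)$ is determined by $\lfloor i/b^s\rfloor$ and
$\lfloor j/b^{t-1}\rfloor$. There are at most $(n/b^s+1)b^{s+1-g}$ such
links. The first $g$ steps contribute at most $\sum_{s<g}(n/b^s+1)\le2n+g$
virtual links, and so do the last $g$ steps. Lemma~\ref{le:host} therefore
bounds the number of real links by
\begin{equation}
 \ell nb^{1-g}+2b^{\ell-g}+2bn+(4n+2g), \label{eq:count}
\end{equation}
where the last term is absent if $g=0$.

For (b), take $g=0$, $\ell=h$ and $b=\lceil n^{1/h}\rceil$. Then
(\ref{eq:alpha}) holds, and (\ref{eq:count}) is the stated bound. A complete
defense of STAR has $N'=n$, so $\beta\to\alpha$. Since $h+2>2\alpha$, the
number $\delta$ has a positive limit, and (\ref{eq:l3}) is the matching
lower bound.

For (a), link directly the $\lceil(3-2\alpha)\binom n2\rceil$ pairs with the
largest $\Phi_{ij}+\Phi_{ji}$. They carry at least $(3-2\alpha)\Phi$ and
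need no relay. Send the remainder, at most $2(\alpha-1)\Phi$, through EB
with $g=0$, $\ell=2$ and $b=\lceil\sqrt n\rceil$. Condition (\ref{eq:fit})
follows from (\ref{eq:two}), and this part costs $O(n^{3/2})$ links. The
lower bound is (\ref{eq:l1}) with $N'=n$.

For (c), take $b=\lfloor(\mu-8)/3\rfloor\ge2$, $\ell=\lceil\log_bn\rceil$
and $g=\lceil\log_b\ell\rceil$. For large $n$ we have $1\le g\le\ell\le n$,
$b^g\ge\ell$ and $b^{\ell-g}<n$. Hence (\ref{eq:count}) is at most
$(3b+8)n\le\mu n$. Since $\ell\to\infty$ and $g=o(\ell)$, condition
(\ref{eq:alpha}) asks for $\alpha\ge(1+o(1))\ln n/(2\ln b)$. Conversely,
(\ref{eq:l2}) with $N'=n$ forces
$\alpha\ge(1-o(1))\ln n/(2\ln(1+2\mu))$.
\done

The upper bounds use nothing about the initial routing except that its paths
are simple. They also allow any set $A$. After a further attack the
rewiring can thus be recomputed from the original routes, and the required
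tolerance does not accumulate. A tunnel replaces at least two links, so in
(b) no route grows by more than $h-2$ links. For a hub of degree
$n=O(N^{1/(\gamma-1)})$, the natural cutoff for degree exponent $\gamma$,
EB adds $o(N)$ links when $\gamma>2+1/h$. This covers $\gamma>5/2$ at
$\alpha=3/2$ and $\gamma>7/3$ at $\alpha=2$.

By contrast, (\ref{eq:l2}) shows that every defense with $O(n)$ links has
$GC\to0$ on STAR at every fixed $\alpha$. Indeed, if $N'/n$ stayed away from
zero, the left side would be bounded while the right side diverges. This
applies to IR, EP, ER and their combinations.

Far fewer links suffice when the attacked hub has peers of comparable load.

\begin{theorem}\label{th:core}
If a set $K$ of $\kappa$ survivors satisfies
$(\alpha-1)\sum_{k\in K}L_k(0)\ge2\Phi$, then steered EC is a complete
defense with fewer than $n+\kappa(\kappa+1)/2$ links.
\end{theorem}

\pf{Proof}
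Here $\sum_xF_x=2\Phi$, so the defense is complete by Lemma~\ref{le:host}.
In the notation of its proof, node $i$ is linked to the $1+c_{x_i}$ hosts of
$x_i$. This takes at most $n+\kappa-1$ links in all. The other links lie
inside $K$.
\done

For example, attack the node of highest load $L_{\max}$, so that
$\Phi\le L_{\max}$. Suppose that the $r$th largest load is at least
$cL_{\max}/r$ for a constant $c>0$. The nodes of ranks $2,\dots,\kappa+1$,
which need not lie in $B$, then meet the condition once
$\kappa\ge2e^{2/[c(\alpha-1)]}$. Hence $n+O(1)$ links suffice for every
$\alpha>1$. The rank law is an assumption here. It is consistent with the
load exponents $2.0$ and $2.2$ measured in SF networks \cite{Goh}.

We turn to free routing. A new link now also attracts packets that never
used the attacked node, and this alone can defeat every rewiring.

\begin{theorem}\label{th:trap}
There is a constant $c>0$ such that the following holds for TRAP with large
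$P$ and $\alpha\le c\sqrt N$. After the node of highest load is deleted,
free routing overloads some node, whichever links are added among the
neighbors.
\end{theorem}

\pf{Proof}
Let $i\ne j$. Before the attack, the only shortest path from $r_i$ to $r_j$
is $r_iu_ivu_jr_j$, since a route that avoids $v$ has at least five links.
The only shortest path from $p_i$ to $r_j$ is the long path, since a route
through $v$ has at least five links. The nodes $p_i$ and $r_i$ are adjacent.
Up to $O(P^3)$, the loads of $v$, $r_i$ and $u_i$ are therefore $6P^4$,
$5P^4$ and $4P^4$, and all other loads are $O(P^3)$. So $v$ is attacked. A
packet visits $q_i$ only if both its ends are leaves of the $p$ nodes, or
one end is among the $31$ nodes that are not leaves. Hence
$L_{q_i}(0)=O(P^2)$.

If no link is added, the $2P^4$ packets between the leaves of $r_1$ and
$r_2$ must use the six long paths. Some inner node of these paths then
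carries at least $P^4/3$. If a link $u_iu_j$ is added, then
$p_iq_iu_iu_jr_j$ becomes one of three shortest paths from $p_i$ to $r_j$,
which branch at $p_i$. Then $q_i$ carries at least $P^3/3$. In both cases
some load grows by a factor of order at least $P$, and $P\sim\sqrt{N/3}$.
\done

With steering, a triangle on $u_1,u_2,u_3$ defends TRAP completely at
$\alpha=1$. On trees the attraction effect is absent, and we can keep both
the routing rule and the link budget of Ref.~\cite{HM}.

\begin{theorem}\label{th:tree}
Attack the node of highest load in an LPA tree, and use free routing. For
every $\alpha>1$ and $\varepsilon>0$ there are constants $Q$ and $x>0$ such
that, for large $N$, the following hold with probability at least
$1-\varepsilon$.

(a) EC uses at most $n$ links and gives $GC\ge1-Q/N$.

(b) Every ring on the neighbors, and ER in particular, gives $GC\le1-x$.
\end{theorem}

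\pf{Proof}
\emph{Step 1: the attacked node is old.}
Put $a=1/(2+w)\in(0,1)$, and regard each of the nodes $1$ and $2$ as the
parent of the other. Let $S_j$ be the number of nodes on the side of $j$
when the link to its parent is cut. This subtree has attachment weight
$(S_j-a)/a$, out of a total $(N-2a)/a$. For $j\ge2$, the ratio
$X_j=(S_j-a)/(N-2a)$ is thus the martingale of a P\'olya urn. Its limit
$Z_j$ has the law ${\rm Beta}(1-a,j-1-a)$, and
$\mathbb{E}X_j^2\le\mathbb{E}Z_j^2=O(j^{-2})$. Node $1$ is symmetric to
node $2$.

Every packet that visits $j$ has an end in its subtree, so
$L_j(0)\le2S_jN$. Also $L_2(0)\ge2S_2(N-S_2)$. For small $\eta>0$ and large
$N$, the latter exceeds $2\eta N^2$ with probability close to one. In that
event the attacked node has $S_j\ge\eta N$, and so $X_j\ge\eta/2$. By
Markov's inequality, this happens for some $j>J$ with probability
$O(\eta^{-2}J^{-1})$. It therefore suffices to prove, for each fixed
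attacked node $j$, that (a) and (b) hold almost surely for all large $N$,
with random $Q<\infty$ and $x>0$.

\emph{Step 2: the branch sizes.}
Suppose that $j$ has $q$ children and a new node enters its subtree. The
node joins a child's branch of size $s$ with weight proportional to $s-a$,
and starts a new branch with weight proportional to $aq+1-a$. This is the
Chinese restaurant process with parameters $(a,1-a)$; see
Ref.~\cite{Janson} for this connection. We use the following known facts
about it (Ref.~\cite{Pitman}, Theorems 3.2 and 3.8 and Lemma 3.11). Almost
surely, the relative block sizes converge to limits that sum to one, the
$i$th largest limit is asymptotic to a positive multiple of $i^{-1/a}$, and
the number of singleton blocks tends to infinity.

Now include the branch of the parent, whose relative size tends to
$1-Z_j\in(0,1)$. By Scheff\'e's lemma, the ranked sizes $s_i/N$ converge in
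$\ell^1$ to numbers $y_i$ with $\sum_iy_i=1$ and $0<y_1<1$. For some random
$c>0$ and all small $x$,
\begin{equation}
 \#\{i:y_i>x\}\ge cx^{-a}. \label{eq:many}
\end{equation}
The number of leaves adjacent to $j$ tends to infinity.

\emph{Step 3: the core.}
After any rewiring of the roots, a packet with an end in a given branch
follows its old path inside that branch. So a node that is not a root is
never overloaded. A root gains load only from packets with no end in its
branch. Under EC such packets visit only $u_1$, and they have an end in a
branch $i>\kappa$. By (\ref{eq:core}), their amount is at most
\[
 2(N-s_1)\sum_{i>\kappa}s_i\le2(\alpha-1)s_1(N-s_1).
\]
Since $L_{u_1}(0)\ge2s_1(N-s_1)$, no node fails. The $\ell^1$ convergence
keeps $\kappa$ bounded as $N\to\infty$. The omitted branches are then single
leaves for large $N$, and $N-N'\le1+\kappa^2/2$. This proves (a).

\emph{Step 4: rings.}
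Take $x<\min\{y_1,1-y_1\}$ and $N$ large, and suppose that some ring ends
with $GC>1-x$. The largest component is too big to lie in one branch. By
Step 3 it is a union of whole branches, whose roots form a path or a cycle.
It contains every branch of size at least $xN$; call these branches large.

Apart from at most one antipodal root, each other root in the component has
a unique shortest path from $u_1$, along one of two arcs. Let
$z_1,\dots,z_p$ be the sizes of the large branches on one arc, ordered away
from $u_1$, and put $Y_t=z_t+\dots+z_p$. The root of the $t$th of these
carries at least $2s_1Y_t$, and its capacity is at most $2\alpha z_tN$. As
it survives,
\[
 Y_{t+1}=Y_t-z_t\le\Bigl(1-\frac{s_1}{\alpha N}\Bigr)Y_t.
\]
From $Y_1\le N$ and $Y_p\ge xN$ we get $p\le1+(\alpha N/s_1)\ln(1/x)$. There
are thus at most $4+2(\alpha N/s_1)\ln(1/x)$ large branches. Since
$s_1/N\to y_1>0$, this contradicts (\ref{eq:many}) once $x$ is small enough.
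This proves (b).
\done

To summarize, rewiring the neighbors of an attack can prevent the overload
cascade entirely on any network, provided that the broken routes are
steered. The worst-case cost is quadratic in $n$ below $\alpha=3/2$, falls
to order $n^{3/2}$ at that value, and falls again at each further multiple
of $1/2$. On preferential attachment trees, a small core achieves $GC\to1$
for every $\alpha>1$ with only $n$ links and no steering, which no ring can
do at any fixed tolerance. Two limitations should be kept in mind. The
savings of EB are asymptotic: for $n$ below about $100$, our bound at
$\alpha=3/2$ is little or no better than linking all pairs. We also prove
nothing about free routing on the SF ensembles with loops that were
simulated in Ref.~\cite{HM}. By Theorem~\ref{th:trap}, a complete defense in
that case would have to rely on properties of the ensemble.

\end{document}
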